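\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dW}{\,\mathrm{d}W}
\newcommand{\ce}{\coloneqq}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\nH}{{}_\nu H}
\newcommand{\nB}{{}_\nu B}
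\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Div}{div}

\title{The stochastic Cahn--Hilliard equation beyond the energy-critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Cahn--Hilliard equation with quartic potential and transport-type noise on a bounded smooth domain in $\R^d$, under Neumann boundary conditions. For every $d$ and every initial datum in $H^{-1}$ there is a unique global, probabilistically strong solution. It belongs to $C_tH^1_x\cap L^2_tH^3_x$ for positive times, and up to time zero if the initial energy is finite. If $d\le8$, the solution is of class $C^{3-\varepsilon}$ in space at all positive times, and it evolves continuously in the critical spaces $B^{d/q-1}_{q,p}$ for arbitrarily large finite $q$. This extends a theorem of Bau, Chiusole, Geiss, Klioba and Werner, which concerns $d\in\{3,4\}$ and data of smoothness greater than $1/3$.
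\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the global existence and regularity of solutions to
\begin{equation}\tag{SCH}\label{SCH}
\left\{
\begin{aligned}
\dd u+\Delta^2u\dt&=\Delta(u^3-u)\dt+\sum_{i\ge1}\big(\psi^0_i(u)+\psi^1_i\cdot\nabla u\big)\dW^i &&\text{in }(0,\infty)\times\sO,\\
\partial_\nu u&=\partial_\nu\Delta u=0&&\text{on }(0,\infty)\times\partial\sO,\\
u(0)&=u_0&&\text{in }\sO,
\end{aligned}\right.
\end{equation}
on a bounded $C^\infty$ domain $\sO\subseteq\R^d$. The coefficient $\psi^0$ grows at most linearly and $\psi^1$ is bounded. The noise need not conserve mass or respect the boundary conditions. We are mainly interested in two situations which are supercritical for the scaling of the equation: initial data of low regularity, and dimensions $d\ge5$, where the free energy controls no scaling-invariant norm.

\subsection{Deterministic setting}
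Without noise, \eqref{SCH} is the model of phase separation proposed in \cite{CH}. It is the $H^{-1}$-gradient flow of the free energy $\int_\sO\frac12|\nabla u|^2+\frac14(u^2-1)^2$; see \cite{Mir} for a general account. Global regularity for $d\le3$ goes back to Elliott and Zheng \cite{EZ}, and energy-critical growth on $\R^d$ is treated in \cite{CR}. Caffarelli and Muler \cite{CM} obtained an $L^\infty$-bound for nonlinearities that are linear at infinity. Solutions close to a planar front are studied for $d\le5$ in \cite{DGS}. For local well-posedness in critical Besov spaces we refer to \cite{PSW}, and for data in $B^s_{\infty,\infty}$, $s>-1$, to \cite[Remark~1.4]{COW}.

\subsection{Stochastic setting}
Additive noise was analysed in \cite{EM,DPD}. Scarpa \cite{Sc18} used monotonicity in $H^{-1}$ to prove well-posedness for $d\in\{2,3\}$, $L^2$-data and general potentials. There the multiplicative noise conserves mass and is Lipschitz continuous in $H^{-1}$. Martingale solutions for non-constant mobility are constructed in \cite{Sc21}. Agresti and Veraar proved local well-posedness in critical spaces \cite[Section~7.3]{AV1}, and global well-posedness with gradient noise for $d\le2$ \cite[Section~5.1]{AVvar}. The use of $L^p(L^q)$-theory for $d\ge3$ is indicated, without proof, in \cite[Section~7.2]{AVsur}.

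The closest earlier work is that of Bau, Chiusole, Geiss, Klioba and Werner \cite{BCGKW}, which also discusses a three-dimensional result of Di Primio, Papini and Scarpa on transport noise. Their main theorem \cite[Theorem~1.1]{BCGKW} gives global well-posedness and instantaneous regularisation for \eqref{SCH} when $d\in\{3,4\}$. The data belong to $H^1$, or to a critical or subcritical Besov space of smoothness greater than $1/3$.

\subsection{Scaling and criticality}
The equation $\partial_tu+\Delta^2u=\Delta(u^3)$ on $\R^d$ is invariant under $u\mapsto\lambda^{1/4}u(\lambda t,\lambda^{1/4}x)$. The critical spaces are those of Sobolev index $-1$, such as $L^d$ and $B^{d/q-1}_{q,p}$. The space $H^{-1}$ is supercritical for every $d$, and on $\sO$ it contains $B^{d/q-1}_{q,p}$ for all $q\in[2,\infty)$. Throughout we write
\[
\mu\ce-\Delta u+u^3
\]
for the leading part of the chemical potential. The scaling multiplies $\int|\nabla u|^2+u^4\,\dd x$ by $\lambda^{1-d/4}$, so the energy is critical for $d=4$. It multiplies both $\int|\nabla\mu|^2\,\dd x$ and $\iint u^{12}\,\dd x\dt$ by $\lambda^{2-d/4}$. These two quantities are critical for $d=8$, and they govern our regularity theory.

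\subsection{Main results}
The function spaces and the notion of solution are defined in Section~\ref{sec:prelim}. The left subscript $\nu$ refers to Neumann conditions, and $H^{-1}\ce(H^1(\sO))^*$. Our hypothesis on the noise, Assumption~\ref{ass}, is weaker than that of \cite[Theorem~1.1]{BCGKW}; see Remark~\ref{rem:ass}. Set
\[
\cX_T\ce C([0,T];H^{-1})\cap L^2(0,T;H^1)\cap L^4(0,T;L^4).
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$, let Assumption~\ref{ass} hold, and let $u_0\in L^0_{\F_0}(\Omega;H^{-1})$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} Equation \eqref{SCH} has a unique global solution $u$ with paths in $\cX_T$ for all $T>0$. If initial data converge in probability in $H^{-1}$, then the solutions converge in probability in $\cX_T$.
\item\label{b} Almost surely, $u\in C((0,\infty);H^1)\cap L^2_{\rm loc}((0,\infty);\nH^3)$. If $u_0\in H^1\cap L^4$ a.s., the same holds on $[0,\infty)$. For $0\le t<T<\infty$,
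\begin{equation}\label{eq:apriori}
\E\sup_{s\in[t,T]}\big(\|u(s)\|_{H^1}^2+\|u(s)\|_{L^4}^4\big)+\E\int_t^T\big(\|u\|_{H^3}^2+\|\nabla u\|_{L^4}^4\big)\ds
\le C_T\big(1+\E\|u(t)\|_{H^1}^2+\E\|u(t)\|_{L^4}^4\big).
\end{equation}
\item\label{c} If $d\le8$, then a.s.
\[
u\in H^{\theta,r}_{\rm loc}\big((0,\infty);\nH^{3-4\theta,q}\big)\qquad\text{for all }\theta\in[0,\tfrac12),\ r,q\in(2,\infty).
\]
In particular, $u\in C^{1/2-\varepsilon}_{\rm loc}((0,\infty);C(\overline\sO))\cap C((0,\infty);C^{3-\varepsilon}(\overline\sO))$ for all $\varepsilon\in(0,\frac12)$.
\item\label{d} Let $d\le8$, $p\in(1,\infty)$, $q\in[2,\infty)$ with $q>d$, and $d/q-1\le s<0$. If $u_0\in\nB^s_{q,p}$ a.s., then $u\in C([0,\infty);\nB^s_{q,p})$ a.s.
\end{enumerate}
\end{theorem}

In the setting of \cite[Theorem~1.1]{BCGKW}, $u$ is the solution constructed there; see Remark~\ref{rem:compare}. We do not know whether \ref{c} holds for $d\ge9$, even without noise.

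\subsection{Main contributions}
Theorem~\ref{thm:main} improves \cite[Theorem~1.1]{BCGKW} in three ways.

First, the admissible data are enlarged to all of $H^{-1}$, and the smoothness of the critical spaces is lowered from above $1/3$ to above $-1$. Part \ref{a} on its own is an adaptation of the classical monotonicity method, as used in \cite{DPD,Sc18}. The substance of the theorem is that these rough solutions regularise.

Second, the $C_tH^1_x\cap L^2_tH^3_x$-theory holds in every dimension; note that $H^1\cap L^4=H^1$ for $d\le4$. The idea of recovering $\nabla\Delta u$ from $\nabla\mu$ is taken from \cite[Section~4.6]{BCGKW}. There it is carried out for $d=4$, with constants that grow polynomially in $\|u\|_{H^1}$. We prove the purely elliptic inequality
\begin{equation}\label{eq:ell}
\|\nabla\Delta u\|_{L^2}^2+\|\nabla(u^3)\|_{L^2}^2+\|\nabla u\|_{L^4}^4\le C\big(1+\|\nabla\mu\|_{L^2}^2\big)
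\end{equation}
for all $d$. Since it is linear in the dissipation, it also gives the second moment of the $L^2_tH^3_x$-norm in \eqref{eq:apriori}, which is not obtained in \cite{BCGKW}.

Third, full regularity is extended from $d\le4$ to $d\le8$. This is the main part of the paper. For the deterministic equation, an estimate for $\|\nabla\mu\|_{L^2}$ is classical and follows by differentiating in time; see \cite{Mir}. For \eqref{SCH}, It\^o's formula cannot be applied to $\|\nabla\mu\|_{L^2}^2$, because this would require the noise to take values in $\nH^3$. We instead remove two stochastic convolutions from $\mu$ and estimate the remainder. The estimate closes in the critical dimension $d=8$ without any smallness assumption, by means of the bound on $\nabla u$ in $L^4_{t,x}$ that comes from \eqref{eq:ell}.

\subsection*{Overview}
Section~\ref{sec:prelim} fixes the setting and recalls the linear theory. The elliptic estimates are proved in Section~\ref{sec:ell}. Section~\ref{sec:gwp} contains the proof of Theorem~\ref{thm:main}\ref{a} and \ref{b}, and Section~\ref{sec:reg} that of \ref{c} and \ref{d}.

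\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}
Function spaces and unlabelled integrals are over $\sO$. We write $\|\cdot\|_q$ for the $L^q$-norm, also of $\R^d$- or $\ell^2$-valued functions, $(\cdot,\cdot)$ for the $L^2$-pairing, and $\bar w$ for the mean of $w$. The norm of $\ell^2$ is denoted by $|\cdot|$, and $Q_{a,b}\ce(a,b)\times\sO$. Constants $C$, and those implicit in $\lesssim$ and $\eqsim$, are deterministic. They may depend on $\sO$, on the exponents, on the time horizon and on the constant $L$ below.

For $s\in\R$ and $q\in(1,\infty)$, let $\nH^{s,q}\ce(1-\Delta)^{-s/2}L^q$ be the scale of the Neumann Laplacian $\Delta$, and $\nH^s\ce\nH^{s,2}$. The spaces $\nB^s_{q,p}$ are obtained from it by real interpolation. For $0<s<1+1/q$ these are the usual spaces, and for $1+1/q<s<3+1/q$ they carry the condition $\partial_\nu u=0$. The usual Sobolev embeddings hold; see \cite[Section~2.4]{BCGKW}. We equip $H^{-1}=\nH^{-1}$ with the norm
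\[
\|w\|_{-1}^2\ce\|(-\Delta)^{-1/2}(w-\bar w)\|_2^2+\bar w^2.
\]
The space of test functions is $\mathcal T\ce\bigcap_k\nH^k\subseteq C^\infty(\overline\sO)$.

\subsection{Stochastic setup}
Let $W=(W^i)_{i\ge1}$ be a sequence of independent Brownian motions with respect to a filtration $(\F_t)$ satisfying the usual conditions.

\begin{assumption}\label{ass}
The maps $\psi^0\colon[0,\infty)\times\Omega\times\sO\times\R\to\ell^2$ and $\psi^1\colon[0,\infty)\times\Omega\times\sO\to\ell^2(\R^d)$ are progressively measurable in $(t,\omega)$ and of class $C^1$ in the remaining variables $(x,y)$ and $x$. There is $L\ge0$ such that
\[
|\psi^0|+|\nabla_x\psi^0|\le L(1+|y|),\qquad|\partial_y\psi^0|\le L(1+|y|)^{1/2},\qquad|\psi^1|+|\nabla_x\psi^1|\le L.
\]
\end{assumption}

\begin{remark}\label{rem:ass}
In \cite[Theorem~1.1 and Assumption~3.3]{BCGKW}, $\partial_y\psi^0$ is assumed Lipschitz in $y$. This implies our bound on $\partial_y\psi^0$. Indeed, Taylor's formula gives $h|\partial_y\psi^0(y)|\le|\psi^0(y+h)|+|\psi^0(y)|+Lh^2/2$, and one takes $h=(1+|y|)^{1/2}$.
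\end{remark}

We abbreviate $g(u)\ce\psi^0(\cdot,u)+\psi^1\cdot\nabla u$. Then
\begin{equation}\label{eq:g}
|g(u)|\lesssim1+|u|+|\nabla u|,\qquad|\nabla g(u)|\lesssim(1+|u|)(1+|\nabla u|)+|D^2u|.
\end{equation}

\begin{definition}\label{def:sol}
Let $\tau$ be a bounded stopping time. A \emph{solution} to \eqref{SCH} on $[0,\tau]$ is an adapted process $u$ with paths in $\cX_\tau$ such that for every $\varphi\in\mathcal T$, a.s.\ for all $t\le\tau$,
\[
(u(t),\varphi)=(u_0,\varphi)+\int_0^t\big[-(u,\Delta^2\varphi)+(u^3-u,\Delta\varphi)\big]\ds+\int_0^t(g(u),\varphi)\dW.
\]
A \emph{global solution} is a solution on $[0,T]$ for every $T>0$.
\end{definition}

Each use of It\^o's formula below concerns a process satisfying $\dd u=\Delta\xi\dt+g\dW$ in the weak sense. It is justified by applying the classical formula to $e^{\varepsilon\Delta}u$, which is an It\^o process in every $\nH^k$, and letting $\varepsilon\downarrow0$. Since $e^{\varepsilon\Delta}\to I$ strongly on every $\nH^{s,q}$, we only record the regularity that makes the terms converge.

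We need the following form of the stochastic Gronwall inequality; compare \cite[Corollary~5.4]{Geiss}.

\begin{lemma}\label{lem:gron}
Let $X,H,A\ge0$ be continuous and adapted, with $H,A$ nondecreasing and $A_0=0$. Let $M$ be a continuous local martingale with $M_0=0$. If $X_t\le H_t+\int_0^tX\,\dd A+M_t$ on $[0,T]$, then
\[
\P\Big(\sup_{t\le T}X_t>\lambda\Big)\le\frac{e^R\eta}{\lambda}+\P(H_T\ge\eta)+\P(A_T>R)\qquad(\lambda,\eta,R>0).
\]
\end{lemma}
\begin{proof}
Multiplying the right-hand side of the hypothesis by $e^{-A}$ and using the product rule gives $0\le e^{-A}X\le H+\int_0^\cdot e^{-A}\,\dd M$. Hence $\eta+\int_0^\cdot e^{-A}\,\dd M$, stopped as soon as $H\ge\eta$, is a nonnegative local martingale. The maximal inequality for it proves the claim.
\end{proof}

Thus, along a family for which $A_T$ is bounded in probability, $\sup X$ is bounded in probability if $H_T$ is, and tends to zero in probability if $H_T$ does.

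\subsection{Linear stochastic evolution equations}
Let $S(t)\ce e^{-t\Delta^2}$ and, for $t\ge b$,
\[
\Lambda_b\xi(t)\ce\int_b^t\Delta S(t-s)\xi(s)\ds,\qquad\Psi_bg(t)\ce\int_b^tS(t-s)g(s)\dW(s).
\]
Testing with eigenfunctions shows that the weak and mild formulations are equivalent. In particular, a solution satisfies
\begin{equation}\label{eq:mild}
u=S(\cdot-b)u(b)+\Lambda_b(u^3-u)+\Psi_bg(u)\qquad\text{for }t\ge b.
\end{equation}
A shift of $\Delta^2$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ on $L^q$ \cite{DDHPV}. Hence $S(t)\colon\nH^{s,q}\to\nH^{s+\delta,q}$ has norm $\lesssim t^{-\delta/4}$ for $\delta\ge0$. Deterministic maximal regularity and \cite[Theorems~1.1 and~1.2]{NVW} give the following.

\begin{proposition}[Maximal regularity]\label{prop:smr}
Let $s\in\{0,1\}$, $q\in[2,\infty)$, $r\in(2,\infty)$ and $\theta\in[0,\frac12)$. Let $\tau\in[b,T]$ be a stopping time and let $\xi,g$ be progressively measurable. Then $w\ce\Lambda_b\xi+\Psi_bg$ satisfies
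\[
\E\|w\|^r_{H^{\theta,r}(b,\tau;\nH^{s+2-4\theta,q})}+\E\|w\|^r_{C([b,\tau];\nB^{s+2-4/r}_{q,r})}\lesssim\E\int_b^\tau\big(\|\xi\|_{H^{s,q}}^r+\|g\|^r_{H^{s,q}(\ell^2)}\big)\dt.
\]
For $r=q=2$ and $\theta=0$ the same holds, with $\nB^s_{2,2}=H^s$. By localisation, $w$ has paths in these spaces whenever the integral on the right is a.s.\ finite.
\end{proposition}

\section{Nonlinear elliptic estimates}\label{sec:ell}

This section is deterministic, and $d$ is arbitrary. The first lemma uses the integral Bernstein method (cf.\ \cite{Lions}). The exponent of the multiplier is chosen so that the two good terms together control $|\nabla u|^{2p}$ without a Sobolev inequality.

\begin{lemma}\label{lem:bern}
Let $p\ge2$ and $u\in\bigcap_{r<\infty}\nH^{2,r}$. Suppose that $-\Delta u+u^3=m+k$ with $m\in H^{1,p}$ and $k\in L^{4p/3}$. Then
\[
\|\nabla u\|_{2p}^{2p}\lesssim1+\|\nabla m\|_p^p+\|k\|_{4p/3}^{4p/3}.
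\]
\end{lemma}
\begin{proof}
Put $\ell\ce2p-3\ge1$, $Y\ce|\nabla u|^\ell\nabla u$, and
\[
G\ce\int|\nabla u|^{2p},\qquad P\ce\int|\nabla u|^\ell|D^2u|^2+\int u^2|\nabla u|^{\ell+2}.
\]
Since $\partial_\nu u=0$, integration by parts gives
\begin{equation}\label{eq:GP}
G=-\int u\Div(|\nabla u|^{\ell+1}\nabla u)\lesssim\int|u||\nabla u|^{\ell+1}|D^2u|\le P.
\end{equation}
We next show that
\begin{equation}\label{eq:boch}
\int\Delta u\,\Div Y\ge\frac12\int|\nabla u|^\ell|D^2u|^2-C\int|\nabla u|^{\ell+2}.
\end{equation}
Both sides are continuous on $\nH^{2,r}$ for $r>\max\{d,2\}$, so for this purpose we may take $u\in\mathcal T$. As $Y\cdot\nu=0$, two integrations by parts yield
\[
\int\Delta u\,\Div Y=\int D^2u:DY-\int_{\partial\sO}D^2u(\nu,Y).
\]
Here $D^2u:DY=|\nabla u|^\ell|D^2u|^2+\ell|\nabla u|^{\ell-2}|D^2u\,\nabla u|^2\ge|\nabla u|^\ell|D^2u|^2$. Differentiating $\nabla u\cdot\nu=0$ along the tangent vector $\nabla u$ shows that $|D^2u(\nu,Y)|\lesssim|\nabla u|^{\ell+2}$ on $\partial\sO$. The trace inequality for $W^{1,1}$ gives
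\[
\int_{\partial\sO}|\nabla u|^{\ell+2}\lesssim\int|\nabla u|^{\ell+2}+\int|\nabla u|^{\ell+1}|D^2u|,
\]
and \eqref{eq:boch} follows from Young's inequality.

Now multiply the equation by $-\Div Y$:
\[
\int\Delta u\,\Div Y+3\int u^2|\nabla u|^{\ell+2}=\int\nabla m\cdot Y-\int k\Div Y.
\]
We have $|Y|=|\nabla u|^{2p-2}$, $|\Div Y|\lesssim|\nabla u|^\ell|D^2u|$ and $\frac3{4p}+\frac\ell{4p}+\frac12=1$. So \eqref{eq:boch}, H\"older's inequality and \eqref{eq:GP} imply
\begin{align*}
P&\lesssim G^{1-\frac1{2p}}+\|\nabla m\|_pG^{1-\frac1p}+\|k\|_{4p/3}G^{\frac\ell{4p}}P^{\frac12}\\
&\lesssim P^{1-\frac1{2p}}+\|\nabla m\|_pP^{1-\frac1p}+\|k\|_{4p/3}P^{1-\frac3{4p}}.
\end{align*}
Young's inequality and \eqref{eq:GP} finish the proof.
\end{proof}

\begin{proposition}[Nonlinear elliptic maximal regularity]\label{prop:ell}
Let $u\in\nH^2\cap L^6$ and suppose that $\mu=-\Delta u+u^3\in H^1$. Then $u\in\nH^3$, $u^3\in H^1$, and \eqref{eq:ell} holds with $C$ depending only on $\sO$.
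\end{proposition}
\begin{proof}
Suppose first that $u\in\bigcap_r\nH^{2,r}$. Lemma~\ref{lem:bern} with $p=2$ and $k=0$ gives $\|\nabla u\|_4^4\lesssim1+\|\nabla\mu\|_2^2$. Moreover, $u^3\in\nH^2$ and
\[
\Delta u\,\Delta(u^3)=3\big(u\Delta u+|\nabla u|^2\big)^2-3|\nabla u|^4.
\]
Therefore
\[
(\nabla\mu,\nabla(u^3))=(\Delta u,\Delta(u^3))+\|\nabla(u^3)\|_2^2\ge\|\nabla(u^3)\|_2^2-3\|\nabla u\|_4^4.
\]
This bounds $\nabla(u^3)$, and hence $\nabla\Delta u=\nabla(u^3)-\nabla\mu$.

In general, choose $\mu_j\in\mathcal T$ with $\mu_j\to\mu+u$ in $H^1$. Let $u_j\in H^1\cap L^4$ be the solution of the Neumann problem $-\Delta u_j+u_j^3+u_j=\mu_j$ obtained by convex minimisation. By the maximum principle $u_j$ is bounded, so $u_j\in\bigcap_r\nH^{2,r}$. Testing the difference of the equations with $u_j-u$ shows that $u_j\to u$ in $H^1\cap L^4$. Thus $-\Delta u_j+u_j^3\to\mu$ in $H^1$, and \eqref{eq:ell} passes to the limit by lower semicontinuity.
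\end{proof}

\section{Global well-posedness in every dimension}\label{sec:gwp}

\subsection{Overview and proof strategy}
We truncate the coefficients, prove stability in $H^{-1}$ and a uniform energy estimate, and apply Proposition~\ref{prop:ell} to the limit. For $n\in\N\cup\{\infty\}$ let $\pi_ny\ce(-n)\vee(y\wedge n)$ and
\[
f_n(y)\ce3\int_0^y(\pi_nr)^2\,\dd r,\qquad F_n(y)\ce\int_0^yf_n(r)\,\dd r,\qquad g_n(u)\ce\psi^0(\cdot,\pi_nu)+\psi^1\cdot\nabla u.
\]
Consider the equation
\begin{equation}\label{eq:En}
\dd u=\Delta\big(-\Delta u+f_n(u)-u\big)\dt+g_n(u)\dW.
\end{equation}
For $n=\infty$ this is \eqref{SCH}. For $n<\infty$ we drop the requirement $u\in L^4_tL^4_x$ from Definition~\ref{def:sol}.

All constants in this section are independent of $n$. We have $|f_n(y)|\eqsim(\pi_ny)^2|y|$, $F_n(y)\eqsim(\pi_ny)^2y^2$ and $F_n(y)\le y^4/4$. Furthermore,
\begin{equation}\label{eq:an}
f_n(y)-f_n(y')=a_n(y,y')(y-y'),\qquad a_n(y,y')\eqsim(\pi_ny)^2+(\pi_ny')^2,
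\end{equation}
where $a_n$ is the average of $f_n'$ between $y'$ and $y$. For the lower bound, note that if $|y|\ge|y'|$, then $|r|\ge|y|/2$ on a quarter of this interval. Assumption~\ref{ass} then gives, for every $\varepsilon>0$,
\begin{equation}\label{eq:psi0}
|\psi^0(\cdot,\pi_ny)-\psi^0(\cdot,\pi_ny')|^2\le C(1+|\pi_ny|+|\pi_ny'|)|y-y'|^2\le\big(\varepsilon a_n(y,y')+C_\varepsilon\big)|y-y'|^2.
\end{equation}

\subsection{\texorpdfstring{$H^{-1}$}{H-1}-energy estimates}
We first observe that for $w\in H^1$ and $\varepsilon>0$,
\begin{equation}\label{eq:psi1}
\|w\|_2^2+\sum_i\|\psi_i^1\cdot\nabla w\|_{-1}^2\le C\|w\|_{H^{3/4}}^2\le\varepsilon\|\nabla w\|_2^2+C_\varepsilon\|w\|_{-1}^2.
\end{equation}
Indeed, if $\sum_i\|\varphi_i\|_{H^1}^2\le1$, then the vector field $B\ce\sum_i\varphi_i\psi_i^1$ satisfies $\|B\|_{H^1}\lesssim1$. Hence $\int B\cdot\nabla w=\int_{\partial\sO}wB\cdot\nu-\int w\Div B\lesssim\|w\|_{H^{3/4}}$ by the trace theorem. Duality gives the first inequality, and interpolation the second.

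Below, $M$ denotes a continuous local martingale starting at zero, which may change between formulas.

\begin{lemma}[Stability]\label{lem:stab}
Let $n\le k<\infty$ or $n=k=\infty$. Let $u$ and $u'$ solve \eqref{eq:En} on $[0,\tau]$ with indices $n$ and $k$. Set $w\ce u-u'$ and $a\ce a_n(u,u')$. Then
\[
\dd\|w\|_{-1}^2+\Big(\|\nabla w\|_2^2+\frac12\int aw^2\Big)\dt\le C\big(1+\|u\|_2^2+\|u'\|_2^2\big)\|w\|_{-1}^2\dt+Ce\dt+\dd M,
\]
where $e\ce\int_{\{|u'|>n\}}\big(|f_k(u')||w-\bar w|+1+|u'|^2\big)$. In particular, two solutions to \eqref{SCH} coincide a.s.\ on the event that their initial values do.
\end{lemma}
\begin{proof}
We have $w\in L^2_tH^1_x$. The functions $f_n(u)-f_k(u')$ and $w$ lie in $L^{4/3}_{t,x}$ and $L^4_{t,x}$ respectively, or both lie in $L^2_{t,x}$. So It\^o's formula applies, and the drift of $\|w\|_{-1}^2$ is
\[
-2\|\nabla w\|_2^2-2\big(f_n(u)-f_k(u'),w-\bar w\big)+2\|w-\bar w\|_2^2+\|g_n(u)-g_k(u')\|_{\ell^2(H^{-1})}^2.
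\]
Write $f_n(u)-f_k(u')=aw+(f_n-f_k)(u')$. Since $|f_n-f_k|\le|f_k|\mathbf 1_{\{|y|>n\}}$, the second part contributes at most $2e$. For the first,
\[
-2(aw,w-\bar w)\le-\int aw^2+\bar w^2\int a\le-\int aw^2+C\big(\|u\|_2^2+\|u'\|_2^2\big)\|w\|_{-1}^2.
\]
By \eqref{eq:psi0}, \eqref{eq:psi1} and the linear growth of $\psi^0$, the last two terms of the drift are bounded by $\frac12\int aw^2+\|\nabla w\|_2^2+C\|w\|_{-1}^2+Ce$. This proves the inequality. If $n=\infty$, then $e=0$. Multiplying by the indicator of $\{w(0)=0\}\in\F_0$ and applying Lemma~\ref{lem:gron} gives uniqueness.
\end{proof}

\begin{lemma}\label{lem:Hm1}
Every solution to \eqref{SCH} satisfies
\[
\dd\|u\|_{-1}^2+\big(\|\nabla u\|_2^2+\tfrac12\|u-\bar u\|_4^4\big)\dt\le C\big(1+\|u\|_{-1}^2\big)\dt+\dd M.
\]
\end{lemma}
\begin{proof}
Apply It\^o's formula as before and use $(u^3,u-\bar u)=(u^3-\bar u^3,u-\bar u)\ge\frac14\|u-\bar u\|_4^4$. The remaining terms are handled by the linear growth of $\psi^0$ and \eqref{eq:psi1}.
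\end{proof}

\subsection{\texorpdfstring{$H^1$}{H1}-energy estimate}
In this subsection we assume that $E_0\ce1+\E\|u_0\|_{H^1}^2+\E\|u_0\|_4^4<\infty$.

For $n<\infty$, the maps $f_n\colon L^2\to L^2$ and $g_n\colon H^1\to L^2(\ell^2)$ are Lipschitz. Hence \eqref{eq:En} is weakly monotone and coercive in the Gelfand triple $(\nH^2,L^2,\nH^{-2})$. By \cite[Theorem~4.2.4]{LR} it has a global solution $u_n\in C_tL^2_x\cap L^2_t\,\nH^2_x$ with $u_n(0)=u_0$. The chain rule gives $f_n(u_n),g_n(u_n)\in L^2_tH^1_x$, so $u_n\in C_tH^1_x\cap L^2_t\,\nH^3_x$ by Proposition~\ref{prop:smr}. Put $\mu_n\ce-\Delta u_n+f_n(u_n)$ and
\[
\cE_n\ce1+\frac K2\|u_n\|_2^2+\frac12\|\nabla u_n\|_2^2+\int F_n(u_n),\qquad
\cD_n\ce\|\nabla\mu_n\|_2^2+\|\Delta u_n\|_2^2+\|(\pi_nu_n)\nabla u_n\|_2^2.
\]
As in \cite[Section~4]{BCGKW}, the dissipation of the $L^2$-norm will absorb the It\^o correction of the free energy.

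\begin{lemma}\label{lem:energy}
For a sufficiently large constant $K$, the variables $\Theta_n\ce\sup_{[0,T]}\cE_n+\int_0^T\cD_n\dt$ satisfy $\E\Theta_n\le C_TE_0$. Moreover, $\|f_n(u_n)\|_{L^2(Q_{0,T})}\lesssim\Theta_n$.
\end{lemma}
\begin{proof}
Write $u=u_n$ and $g=g_n(u_n)$. Since $F_n''$ is bounded and continuous and $\mu_n,g\in L^2_tH^1_x$, It\^o's formula gives
\begin{align*}
\tfrac12\dd\|u\|_2^2&=\big[-\|\Delta u\|_2^2-3\|(\pi_nu)\nabla u\|_2^2+\|\nabla u\|_2^2+\tfrac12\|g\|_2^2\big]\dt+(u,g)\dW,\\
\dd\Big(\tfrac12\|\nabla u\|_2^2+\int F_n(u)\Big)&=\big[-\|\nabla\mu_n\|_2^2+(\nabla\mu_n,\nabla u)+\tfrac12\|\nabla g\|_2^2+\tfrac32\|(\pi_nu)g\|_2^2\big]\dt\\
&\quad+\big[(\nabla u,\nabla g)+(f_n(u),g)\big]\dW.
\end{align*}
By Assumption~\ref{ass} and elliptic regularity,
\[
\|g\|_{H^1(\ell^2)}^2+\|(\pi_nu)g\|_2^2\lesssim1+\|u\|_{H^1}^2+\int F_n(u)+\|\Delta u\|_2^2+\|(\pi_nu)\nabla u\|_2^2.
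\]
Also $\|g\|_2^2\lesssim1+\|u\|_{H^1}^2$ and $|(f_n(u),g)|^2\lesssim\|(\pi_nu)g\|_2^2\int F_n(u)$. For $K$ large it follows that
\[
\dd\cE_n+\tfrac12\cD_n\dt\le C\cE_n\dt+\dd M,\qquad\dd[M]\le C\cE_n(\cE_n+\cD_n)\dt.
\]
After localisation, Gronwall's lemma yields $\E\int_0^T(\cE_n+\cD_n)\dt\lesssim E_0$. The Burkholder--Davis--Gundy and Young inequalities then yield $\E\sup\cE_n\lesssim E_0$.

Finally, $|\bar\mu_n|\lesssim\|f_n(u)\|_1\lesssim\cE_n$. Poincar\'e's inequality therefore gives $\|f_n(u)\|_2\le\|\mu_n\|_2+\|\Delta u\|_2\lesssim\cD_n^{1/2}+\cE_n$.
\end{proof}

\begin{proposition}\label{prop:energy}
If $E_0<\infty$, then \eqref{SCH} has a global solution $u\in C([0,\infty);H^1)\cap L^2_{\rm loc}([0,\infty);\nH^3)$, and \eqref{eq:apriori} holds with $t=0$.
\end{proposition}
\begin{proof}
Fix $T$, and fix $r>2$ with $H^1\hra L^r$. Apply Lemma~\ref{lem:stab} to $u_n$ and $u_k$ with $n\le k<\infty$. The set $\{|u_k|>n\}\subseteq Q_{0,T}$ has measure at most $C\min\{1,n^{-2}\Theta_k\}$. By H\"older's inequality and Lemma~\ref{lem:energy},
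\[
\int_0^Te\dt\lesssim(\Theta_n+\Theta_k)^{3/2}\big(n^{-2}\Theta_k\big)^{\frac12-\frac1r}.
\]
This tends to zero in probability as $n\to\infty$, uniformly in $k\ge n$. By Lemma~\ref{lem:gron}, $u_n$ converges in probability in $C([0,T];H^{-1})\cap L^2(0,T;H^1)$ to an adapted process $u$. Consequently $g_n(u_n)\to g(u)$ in $L^2(Q_{0,T};\ell^2)$ in probability. Since $f_n(u_n)$ is bounded in probability in $L^2(Q_{0,T})$, we also have $f_n(u_n)\to u^3$ in $L^1(Q_{0,T})$ in probability. So $u$ satisfies the identity in Definition~\ref{def:sol}.

Pass to an a.s.\ convergent subsequence and let $\Theta\ce\liminf\Theta_n$. Fatou's lemma gives $\E\Theta\le C_TE_0$. For fixed $\omega$, take a further subsequence along which $\Theta_n\to\Theta$. By weak compactness and lower semicontinuity, $u\in L^2(0,T;\nH^2)$, $u^3\in L^2(Q_{0,T})$ and
\[
\sup_{[0,T]}\big(\|u\|_{H^1}^2+\|u\|_4^4\big)+\int_0^T\|\nabla\mu\|_2^2\dt\lesssim\Theta.
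\]
Thus $u$ is a solution, and Proposition~\ref{prop:ell} gives \eqref{eq:apriori}. Together with \eqref{eq:g}, it also gives $u^3,g(u)\in L^2_tH^1_x$. Hence $u\in C([0,T];H^1)$ by Proposition~\ref{prop:smr}.
\end{proof}

\subsection{Rough initial data}
\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{a} and \ref{b}]
Uniqueness was shown in Lemma~\ref{lem:stab}. If $u_0\in H^1\cap L^4$ a.s., apply Proposition~\ref{prop:energy} to $u_0\mathbf 1_{\{\|u_0\|_{H^1\cap L^4}\le j\}}$, $j\in\N$. By Lemma~\ref{lem:stab} these solutions patch together to a global solution with the same path regularity.

Next, let $u^j$ be global solutions whose initial values converge in probability in $H^{-1}$. By Lemmas~\ref{lem:Hm1} and~\ref{lem:gron}, $(u^j)$ is bounded in probability in $\cX_T$. Since $a_\infty(y,y')\ge\frac14(y-y')^2$, Lemmas~\ref{lem:stab} and~\ref{lem:gron} show that $(u^j)$ is Cauchy in probability in $\cX_T$. Its limit is a solution. This proves continuous dependence, and the choice $u^j(0)=e^{\Delta/j}u_0$ proves existence for all $u_0\in L^0_{\F_0}(\Omega;H^{-1})$.

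By Fubini's theorem, for almost every $t>0$ we have $u(t)\in H^1\cap L^4$ a.s. Restarting the equation at such times and using uniqueness gives the path regularity in \ref{b}. In the same way, Proposition~\ref{prop:energy} gives \eqref{eq:apriori} at every $t$ for which the right-hand side is finite.
\end{proof}

\section{Regularisation in dimensions \texorpdfstring{$d\le8$}{d<=8}}\label{sec:reg}

\subsection{Overview and proof strategy}
From now on $d\le8$, $u$ is the global solution, and $g\ce g(u)$. By restarting and localising as in the last proof, we obtain from \eqref{eq:apriori} and \eqref{eq:g} that a.s.
\begin{equation}\label{eq:known}
u\in L^\infty(a,T;L^4),\qquad|g|\in L^4(Q_{a,T})\qquad\text{for all }0<a<T<\infty.
\end{equation}
Our aim is to show that $u\in L^{12}(Q_{a,T})$. Lemma~\ref{lem:local} provides this on short intervals, and Lemma~\ref{lem:serrin} shows that it implies full regularity. The main step is Proposition~\ref{prop:key}, which rules out blow-up of the $L^{12}$-norm.

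\subsection{Local theory in critical spaces}
We combine Kato's weighted norms \cite{Kato} with the factorisation method \cite{DKZ}.

\begin{lemma}\label{lem:local}
Let $p\in(1,\infty)$, $q\in[2,\infty)$ with $q>d$, and $0<\alpha\le\frac14(1-\frac dq)$. Set $B\ce\nB^{-4\alpha}_{q,p}$ and let $\sigma$ be a bounded stopping time. Almost surely on $\{u(\sigma)\in B\}$ there is $\tau>0$ such that
\[
u\in C([\sigma,\sigma+\tau];B)\qquad\text{and}\qquad\sup_{0<t\le\tau}t^\alpha\|u(\sigma+t)\|_q<\infty.
\]
\end{lemma}
\begin{proof}
Shifting the filtration, $W$ and the coefficients by $\sigma$, we may assume $\sigma=0$. By Lemma~\ref{lem:stab} we may also assume $u_0\in B$ a.s. Let $\gamma\ce\alpha+\frac14<\frac12$, and for $0<t\le T\le1$ define
\[
K_t(f)\ce t^\alpha\|f\|_q+t^\gamma\|f\|_{H^{1,q}}.
\]
We have $K_t(S(t)u_0)\lesssim\|u_0\|_B$, and by density $K_t(S(t)u_0)\to0$ as $t\downarrow0$. The Gagliardo--Nirenberg inequality gives $\|f\|_\infty\lesssim t^{-\alpha-d/(4q)}K_t(f)\le t^{-1/4}K_t(f)$. Hence, if $K_t(f),K_t(f')\le\delta\le1$, then
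\begin{equation}\label{eq:lip}
\begin{aligned}
t^{\alpha+1/2}\|(f^3-f)-(f'^3-f')\|_q&\lesssim(\delta^2+T^{1/2})K_t(f-f'),\\
t^\gamma\|g(f)-g(f')\|_q&\lesssim K_t(f-f').
\end{aligned}
\end{equation}
Also $\|g(0)\|_q\lesssim1$. The smoothing property of $S$ yields
\begin{equation}\label{eq:det}
K_t(\Lambda_0\xi(t))+t^{\alpha-1/4}\|\Lambda_0\xi(t)\|_{\nH^{-1,q}}\lesssim\sup_{s\le t}s^{\alpha+1/2}\|\xi(s)\|_q.
\end{equation}

Fix $r>8$ with $\frac1r<\frac14-\alpha$. For a progressive $G$, let $G_*\ce\sup_{s\le T}s^\gamma\|G(s)\|_q$. We claim that
\begin{equation}\label{eq:sto}
\Big\|\sup_{t\le T}t^{\frac1r-\frac14}K_t(\Psi_0G(t))\Big\|_{L^r(\Omega)}\lesssim\|G_*\|_{L^r(\Omega)}.
\end{equation}
The factorisation formula reads
\[
\Psi_0G(t)=c\int_0^t(t-s)^{-5/8}S(t-s)Y(s)\ds,\qquad Y(s)\ce\int_0^s(s-s')^{-3/8}S(s-s')G(s')\dW(s').
\]
By the Burkholder inequality in $L^q$ and $2\gamma<1$, the process $\eta(s)\ce s^{\gamma-1/8}\|Y(s)\|_q$ satisfies $\E\eta(s)^r\lesssim\E G_*^r$. For $j\in\{0,1\}$, H\"older's inequality gives
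\[
\|\Psi_0G(t)\|_{H^{j,q}}\lesssim\int_0^t(t-s)^{-\frac58-\frac j4}s^{\frac18-\gamma}\eta(s)\ds\lesssim t^{\frac14-\frac1r-\alpha-\frac j4}\|\eta\|_{L^r(0,T)}.
\]
This proves \eqref{eq:sto}. The same formula shows that $\Psi_0G\in C((0,T];H^{1,q})$.

Let $\Pi_t$ be the radial retraction onto $\{K_t\le\delta\}$, which is $2$-Lipschitz for $K_t$. Consider the Banach space of adapted processes $v\in C((0,T];H^{1,q})$ with $K_t(v(t))\to0$ as $t\downarrow0$, normed by $\|\sup_tK_t(v(t))\|_{L^r(\Omega)}$. By \eqref{eq:lip}--\eqref{eq:sto}, the map
\[
v\mapsto\Lambda_0(w^3-w)+\Psi_0g(w),\qquad w(t)\ce\Pi_t\big(S(t)u_0+v(t)\big),
\]
is a contraction of this space if $\delta$ and $T$ are small. Let $v$ be its fixed point, $\tilde u\ce S(\cdot)u_0+v$, and $\tau\ce T\wedge\inf\{t>0:K_t(\tilde u(t))\ge\delta\}$. Then $\tau>0$, and $\tilde u$ satisfies \eqref{eq:mild} with $b=0$ on $[0,\tau]$.

As $t\downarrow0$, we have $\Psi_0g(w)(t)\to0$ in $L^q$ by \eqref{eq:sto}. By \eqref{eq:det} and $\|f\|_B\lesssim\|f\|_q^{1-4\alpha}\|f\|_{\nH^{-1,q}}^{4\alpha}$, we also have $\Lambda_0(w^3-w)(t)\to0$ in $B$. Thus $\tilde u\in C([0,\tau];B)\subseteq C([0,\tau];H^{-1})$. Finally, $\|\tilde u(t)\|_{H^1}^2\lesssim t^{-2\gamma}$ and $\|\tilde u(t)\|_4^4\le\|\tilde u(t)\|_\infty^2\|\tilde u(t)\|_2^2\lesssim t^{-2\gamma}$. So $\tilde u\in\cX_\tau$, and $\tilde u=u$ on $[0,\tau]$ by Lemma~\ref{lem:stab}.
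\end{proof}

\subsection{A regularity criterion}
The following criterion is of Serrin type. It is scaling-invariant for $d=8$.

\begin{lemma}\label{lem:serrin}
Let $0<a<T$ and let $\tau\in[a,T]$ be a stopping time with $u\in L^{12}(Q_{a,\tau})$ a.s. Then a.s., for all $b\in(a,\tau)$, $\theta\in[0,\frac12)$ and $r,q\in(2,\infty)$,
\[
u\in H^{\theta,r}(b,\tau;\nH^{3-4\theta,q})\cap C\big([b,\tau];\nB^{3-4/r}_{q,r}\big).
\]
\end{lemma}
\begin{proof}
We say that a property holds \emph{locally} if a.s.\ it holds on $[b,\tau]$ for all $b\in(a,\tau)$. We repeatedly apply Proposition~\ref{prop:smr} to \eqref{eq:mild} with rational $b>a$. The term $S(\cdot-b)u(b)$ is smooth for $t>b$ and can be ignored.

\textit{Step 1: the stochastic convolution.} By hypothesis and \eqref{eq:known}, $u^3-u$ and $|g|$ lie in $L^4(Q_{a,\tau})$. So $u\in L^4_tH^{2,4}_x$ locally. From $\|u\|_{H^{1,6}}^2\lesssim\|u\|_{12}\|u\|_{H^{2,4}}$ we get $|g|\in L^6_{t,x}$ locally. Since $B^{4/3}_{6,6}\hra H^{1,8}\hra L^r$ for $d\le8$ and all $r<\infty$, it follows that
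\begin{equation}\label{eq:H18}
\Psi_bg-\Lambda_bu\in C([b,\tau];H^{1,8})\subseteq C([b,\tau];L^r).
\end{equation}

\textit{Step 2: $u\in L^r_{t,x}$ locally, for all $r<\infty$.} Let $r\ge12$ and $\frac1{r_*}=\frac1r+\frac16$. As $H^{4/3,r_*}\hra L^r$, the operator $\Delta S(t)\colon L^{r_*}\to L^r$ has norm $\lesssim t^{-5/6}$. The Hardy--Littlewood--Sobolev inequality in time gives
\begin{equation}\label{eq:hls}
\|\Lambda_c(u^2w)\|_{L^r(Q_{c,c'})}\le C_r\|u\|_{L^{12}(Q_{c,c'})}^2\|w\|_{L^r(Q_{c,c'})}\qquad(a\le c<c'\le\tau).
\end{equation}
Fix $\omega$ and define $Vw\ce\Lambda_b(u^2w)$. Divide $(b,\tau)$ into finitely many intervals on which the factor in \eqref{eq:hls} is less than one. Then $I-V$ is block triangular with invertible diagonal blocks. Hence it is invertible on $L^r(Q_{b,\tau})$ for every $r\ge12$.

Let $v\ce Vu\in L^{12}(Q_{b,\tau})$, and let $\chi(t)$ be smooth and vanish near $b$. Then
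\[
(I-V)(\chi u)=\chi(u-v)+\int_b^\cdot S(\cdot-s)\chi'(s)v(s)\ds.
\]
The right-hand side lies in $L^r(Q_{b,\tau})$. For the first term this follows from \eqref{eq:H18}. For the second, use that $S(t)\colon L^{12}\to H^{1,12}\hra L^\infty$ has norm $\lesssim t^{-1/4}$. Since $I-V$ is surjective on $L^r$ and injective on $L^{12}$, we conclude that $\chi u\in L^r(Q_{b,\tau})$.

\textit{Step 3: derivatives.} By Step 2, $\Lambda_b(u^3-u)\in C_tH^{1,r}_x$ for all $r$. With Step 1 this gives $u\in C_tH_x^{1,8}$, and so $|g|\in L^\infty_tL^8_x$, locally. Therefore $\Psi_bg\in C_tH^{2-\varepsilon,8}_x$ for every $\varepsilon>0$, and $u\in C_tH^{1,r}_x$ locally for all $r$. Proposition~\ref{prop:smr} with $s=0$ now gives $u\in L^r_tH^{2,r}_x$ locally for all $r$. By \eqref{eq:g}, $u^3-u$ and $g$ then lie locally in $L^r_tH^{1,r}_x$ for all $r$. The case $s=1$ of Proposition~\ref{prop:smr} completes the proof.
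\end{proof}

\subsection{Energy estimate for the chemical potential}
For $0<a<T$ define the stopping times
\begin{equation}\label{eq:sigma}
\sigma_j\ce T\wedge\inf\{t\ge a:\|u\|_{L^{12}(Q_{a,t})}>j\},\qquad
\sigma\ce\lim_{j\to\infty}\sigma_j=\sup\{t\in[a,T]:u\in L^{12}(Q_{a,t})\}.
\end{equation}
By monotone convergence, $\|u\|_{L^{12}(Q_{a,\sigma_j})}\le j$.

\begin{proposition}\label{prop:key}
Almost surely, $u\in L^{12}(Q_{a,\sigma})$.
\end{proposition}
\begin{proof}
Fix a rational $b\in(a,T)$ and let $\Gamma\ce\{\sigma>b\}\in\F_b$. It suffices to show that $U(t)\ce\|u\|_{L^{12}(Q_{b,t})}$ stays bounded on $[b,\sigma)$, a.s.\ on $\Gamma$. We work on $\Gamma$ throughout. By Lemma~\ref{lem:serrin},
\begin{equation}\label{eq:smooth}
u\in C([b,\sigma_j];\nH^{2,r})\qquad\text{on }\{\sigma_j>b\},\text{ for all }j\text{ and all }r<\infty.
\end{equation}

\textit{Step 1: two correctors.} The first corrector is the usual stochastic convolution, as in \cite{DPD}. Set
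\[
z\ce S(\cdot-b)u(b)-\Lambda_bu+\Psi_bg,\qquad h\ce\Delta z+u,\qquad\rho\ce|h|+|u|+|g|.
\]
Since $u(b)\in\nH^{2,4}$, Proposition~\ref{prop:smr} and \eqref{eq:known} give
\begin{equation}\label{eq:rho}
\rho\in L^4(Q_{b,T}).
\end{equation}
Note that this holds on the whole interval, and not only before $\sigma$.

The rest of this step takes place on the intervals $[b,\sigma_j\vee b]$. By \eqref{eq:smooth}, $u^3\in C_t\,\nH^2_x$, so $v\ce u-z=\Lambda_b(u^3)$ belongs to $L^2_t\,\nH^4_x\cap H^1_tL^2_x$. Define
\[
\tilde\mu\ce-\Delta v+u^3=\mu-u+h\in L^2_t\,\nH^2_x\cap C_tL^2_x.
\]
Then $\partial_tv=\Delta\tilde\mu$ and $\dd u=\Delta(\tilde\mu-h)\dt+g\dW$. Let $\varphi\in\mathcal T$. By \eqref{eq:smooth} we have $u^2\varphi\in C_t\,\nH^2_x$, and It\^o's formula applies to $(u^3,\varphi)$. Adding the equation for $(-\Delta v,\varphi)$, we obtain
\[
\dd(\tilde\mu,\varphi)+(\Delta\tilde\mu,\Delta\varphi)\dt=\big[(3u^2\Delta\tilde\mu+3u|g|^2,\varphi)-(h,\Delta(3u^2\varphi))\big]\dt+(3u^2g,\varphi)\dW.
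\]
Here
\[
\Delta(3u^2\varphi)=3u^2\Delta\varphi+12u\nabla u\cdot\nabla\varphi+6(u\Delta u+|\nabla u|^2)\varphi.
\]
The second corrector removes the noise and the term $(3u^2h,\Delta\varphi)$:
\[
\zeta\ce\Psi_b(3u^2g)-\Lambda_b(3u^2h),\qquad m\ce\tilde\mu-\zeta.
\]
The remainder $m$ satisfies $m(b)=u(b)^3\in H^1$ and solves, pathwise,
\begin{equation}\label{eq:m}
\frac{\dd}{\dd t}(m,\varphi)+(\Delta m,\Delta\varphi)=(3u^2\Delta m+uR_1+R_2,\varphi)+(R_3,\nabla\varphi),
\end{equation}
where
\[
R_1\ce3u\Delta\zeta+3|g|^2-6h\Delta u,\qquad R_2\ce-6h|\nabla u|^2,\qquad R_3\ce-12hu\nabla u.
\]
By \eqref{eq:smooth}, \eqref{eq:rho} and Proposition~\ref{prop:smr}, we have $\zeta,m\in L^2_t\,\nH^2_x$, and the right-hand side of \eqref{eq:m} defines an element of $L^2_tH^{-1}_x$. Hence $m\in C_tH^1_x\cap L^2_t\,\nH^3_x$, and we may test the equation with $-\Delta m$. On $(b,\sigma)$ this gives
\begin{equation}\label{eq:menergy}
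\frac12\frac{\dd}{\dd t}\|\nabla m\|_2^2+\|\nabla\Delta m\|_2^2+3\|u\Delta m\|_2^2=-(R_1,u\Delta m)-(R_2,\Delta m)-(R_3,\nabla\Delta m).
\end{equation}

\textit{Step 2: a pathwise bound.} Let $p\ce12/5$ and
\[
Z(t)\ce\|\zeta\|_{L^p(b,t;H^{2,p})}+\sup_{s\in[b,t]}\|\zeta(s)\|_{8/3}.
\]
We claim that there is a deterministic constant $C_*$ such that a.s.\ on $\Gamma$
\begin{equation}\label{eq:path}
\sup_{t\in[b,\sigma)}\big(U(t)^2-C_*Z(t)\big)<\infty.
\end{equation}
Fix $\omega$ and let $\eta\in(0,1]$ be a constant to be chosen. By \eqref{eq:rho} there is $c\in(b,\sigma)$ with $\|\rho\|_{L^4(Q_{c,\sigma})}\le\eta$. For $t\in(c,\sigma)$, write $\tn{\cdot}_r$ for the norm of $L^r(Q_{c,t})$, and set $Z=Z(t)$ and
\begin{gather*}
N^2\ce\sup_{[c,t]}\|\nabla m\|_2^2+\tn{\nabla\Delta m}_2^2+\tn{u\Delta m}_2^2<\infty,\\
\Xi\ce1+\|\rho\|_{L^4(Q_{b,T})}^{4/3}+\|u\|_{L^\infty(b,T;L^3)}^3,\qquad X\ce\Xi+N+Z^{3/2}.
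\end{gather*}
The number $\Xi$ is finite by \eqref{eq:known} and \eqref{eq:rho}, and does not depend on $t$.

The norm of $m-\bar m$ in $L^\infty_tH^1_x\cap L^2_tH^3_x$ is $\lesssim N$. By interpolation, so are its norms in $L^4_tH^2_x$, $L^3_tH^{7/3}_x$ and $L^{12/5}_tH^{8/3}_x$. For $d\le8$ we have
\[
H^2\hra L^4,\qquad H^{7/3}\hra H^{1,3},\qquad H^{8/3}\hra H^{2,12/5}\hra L^6.
\]
Together with $\|\zeta\|_4^4\le\|\zeta\|_{8/3}^{8/5}\|\zeta\|_6^{12/5}$, this shows that
\begin{equation}\label{eq:emb}
\tn{m-\bar m}_4+\tn{\nabla m}_3+\tn{\Delta m}_{12/5}\lesssim N,\qquad\tn\zeta_4+\tn{\Delta\zeta}_{12/5}\lesssim Z.
\end{equation}

We now transfer these bounds to $u$. Since $\bar\mu=\overline{u^3}$ and $u-h$ has mean zero,
\[
-\Delta u+u^3=\mu=m+(\zeta+u-h)=(m-\bar m)+(\zeta-\bar\zeta)+(u-h)+\overline{u^3}.
\]
The last expression gives $\tn\mu_4\lesssim X$. Testing with $u^9$ yields $\|u\|_{12}^3\le\|\mu\|_4$, and then $\|\Delta u\|_4\le2\|\mu\|_4$. Lemma~\ref{lem:bern}, with exponent $3$ and $k=\zeta+u-h$, gives
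\[
\tn{\nabla u}_6^6\lesssim1+\tn{\nabla m}_3^3+\tn{\zeta+u-h}_4^4\lesssim X^3.
\]
Altogether,
\begin{equation}\label{eq:uX}
\tn u_{12}^3+\tn{\nabla u}_6^2+\tn{\Delta u}_4\lesssim X.
\end{equation}
By H\"older's inequality, \eqref{eq:emb}, \eqref{eq:uX} and $X\ge1$,
\begin{align*}
\tn{R_1}_2&\lesssim\tn u_{12}\tn{\Delta\zeta}_{12/5}+\tn\rho_4^2+\tn\rho_4\tn{\Delta u}_4\lesssim X^{1/3}Z+\eta X,\\
\tn{R_2}_{12/7}&\lesssim\tn\rho_4\tn{\nabla u}_6^2\lesssim\eta X,\\
\tn{R_3}_2&\lesssim\tn\rho_4\tn u_{12}\tn{\nabla u}_6\lesssim\eta X.
\end{align*}
The exponents $12/7$ and $12/5$ are conjugate. Integrating \eqref{eq:menergy} from $c$ therefore gives
\[
N^2\lesssim\|\nabla m(c)\|_2^2+\big(X^{1/3}Z+\eta X\big)N.
\]
Consequently,
\[
X\le\Xi+Z^{3/2}+C_0\big(\|\nabla m(c)\|_2+X^{1/3}Z+\eta X\big),
\]
where $C_0\ge1$ does not depend on $\omega$, $\eta$, $c$ or $t$. Choose $\eta=1/(4C_0)$. Young's inequality then gives $X\lesssim\Xi+\|\nabla m(c)\|_2+Z^{3/2}$. By \eqref{eq:uX},
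\[
U(t)^2\le2U(c)^2+CX^{2/3}\le2U(c)^2+C\big(\Xi+\|\nabla m(c)\|_2\big)^{2/3}+C_*Z(t).
\]
Since $U(c)<\infty$, this proves \eqref{eq:path}.

\textit{Step 3: control of the second corrector.} Fix $K\in\N$, and let $\varepsilon>0$ be a constant to be chosen. For $i\ge0$ and $j\ge1$, let $\tau_{i,j}$ be the minimum of $\sigma_j\vee b$ and
\[
\inf\Big\{t\in[b,\sigma):U(t)^2>K+C_*Z(t)\ \text{ or }\ \|\rho\|_{L^4(Q_{b,t})}^4\ge i\varepsilon\Big\}.
\]
These are stopping times, nondecreasing in $i$. They equal $b$ if $i=0$, and also outside $\Gamma$. For fixed $j$, put
\[
J_i\ce\E\int_b^{\tau_{i,j}}\|u^2\rho\|_p^p\dt.
\]
Since $\frac1p=\frac2{12}+\frac14$, H\"older's inequality shows that $J_i\le j^{2p}(i\varepsilon)^{p/4}<\infty$, and that
\[
J_i-J_{i-1}\le\varepsilon^{p/4}\,\E U(\tau_{i,j})^{2p}.
\]
Apply Proposition~\ref{prop:smr} to $\zeta$ with $s=0$ and $r=q=p$. As $B^{1/3}_{p,p}\hra L^{8/3}$ for $d\le8$, we get $\E Z(\tau_{i,j})^p\lesssim J_i$. By the definition of $\tau_{i,j}$,
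\[
\E U(\tau_{i,j})^{2p}\le\E\big(K+C_*Z(\tau_{i,j})\big)^p\le C_1(K^p+J_i),
\]
with $C_1$ independent of $i,j,K$ and $\varepsilon$. Choose $\varepsilon$ such that $C_1\varepsilon^{p/4}=\frac12$. Then $J_i\le2J_{i-1}+K^p$ and $J_0=0$, so $J_i\le(2^i-1)K^p$. Hence $\E U(\tau_{i,j})^{2p}\le C_12^iK^p$, uniformly in $j$. By Fatou's lemma, a.s.\ $\liminf_jU(\tau_{i,j})<\infty$ for all $i$ and $K$.

By \eqref{eq:rho} and \eqref{eq:path}, for almost every $\omega\in\Gamma$ there are $i$ and $K$ such that $\tau_{i,j}=\sigma_j\vee b$ for all $j$. Thus $U$ is bounded on $[b,\sigma)$.
\end{proof}

\subsection{Global regularity}
\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{c} and \ref{d}]
Fix $T$. For rational $a\in(0,T)$, denote by $\sigma^a$ the stopping time $\sigma$ of \eqref{eq:sigma}. By Proposition~\ref{prop:key} and Lemma~\ref{lem:serrin}, a.s.\ on $\{\sigma^a>a\}$ we have $u(\sigma^a)\in L^{12}\subseteq\nB^{-1/4}_{12,2}$. Lemma~\ref{lem:local} with $q=12$ and $\alpha=\frac1{16}$ shows that $\|u(\sigma^a+t)\|_{12}^{12}=O(t^{-3/4})$ as $t\downarrow0$. Hence $u\in L^{12}(Q_{a,\sigma^a+\tau})$ for some $\tau>0$. By the definition of $\sigma^a$, this is only possible if $\sigma^a=T$. We have shown that a.s.
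\begin{equation}\label{eq:dich}
\sigma^a\in\{a,T\}\qquad\text{for all rational }a\in(0,T).
\end{equation}

By \ref{b} and Fubini's theorem, there are arbitrarily small $a_0>0$ such that $u(a_0)\in\nH^3$ a.s. Since $d\le8$, we have $\nH^3\hra\nB^{-1/3}_{12,2}$, and Lemma~\ref{lem:local} applies at time $a_0$ with $q=12$ and $\alpha=\frac1{12}$. So, a.s., $\sigma^a>a$ for all rational $a>a_0$ sufficiently close to $a_0$. For these $a$ we have $\sigma^a=T$ by \eqref{eq:dich}, and $u\in L^{12}(Q_{a,T})$ by Proposition~\ref{prop:key}.

Letting $a_0\downarrow0$, we find that $u\in L^{12}(Q_{a,T})$ a.s.\ for every $a>0$. Lemma~\ref{lem:serrin} with $\tau=T$ now gives \ref{c}; the H\"older regularity follows by Sobolev embedding. In \ref{d}, continuity at positive times follows from \ref{c}. Continuity at time zero is Lemma~\ref{lem:local} with $\sigma=0$ and $\alpha=-s/4$.
\end{proof}

\begin{remark}\label{rem:compare}
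The solutions of \cite[Theorem~1.1]{BCGKW} have paths in $C([0,T];L^2)\cap L^2(0,T;H^2)$. For $d\le4$ this space is contained in $\cX_T$, so they coincide with $u$ by Lemma~\ref{lem:stab}. For $5\le d\le8$, the local solutions of \cite[Theorem~5.4(b)]{BCGKW} with $s=0$ lie in $C_tL^4_x\cap L^2_tH^2_x$ and are likewise restrictions of $u$. By Theorem~\ref{thm:main}\ref{c}, they extend to $[0,\infty)$ within their class. Thus global well-posedness also holds in the critical spaces of positive smoothness covered by that result.
\end{remark}

\end{document}
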